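# Information Theoretically Secure Verification of Temporally Unstructured Quantum Computation with Constant Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypothesis tests for IQP machines let a weak client check one hidden statistic of a server's samples. We show that a client who only prepares single-qubit Pauli eigenstates can verify the entire output distribution against an unbounded server, with composable error $2^{-\lambda}$. The security parameter enters the quantum communication additively. An $X$-program with $n_a$ terms at angle $\pi/8$ costs $O(n_a+\lambda^3)$ qubits and two rounds. Hiding $n_b$ entries of the program costs $O(n_b)$ further qubits and one more round. The method extends to all Clifford+$T$ circuits. To our knowledge, every earlier information-theoretic protocol with a single-qubit client and this error multiplies the size of the computation by a factor that grows with $\lambda$, even for decision problems.

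## 1 Introduction

Sampling problems offer an early route to quantum advantage. A leading example is the *Instantaneous Quantum Poly-time* (IQP) machine [2], which uses only commuting gates and is believed to be hard to simulate classically [3]. A client who cannot simulate such a machine needs some other way to check its answers.

Mills, Pappa, Kapourniotis and Kashefi [1] gave the client the ability to prepare Pauli eigenstates. They built a blind protocol for IQP, linear in the size of the computation, and used it to hide the secret of a hypothesis test from an unbounded server. Their guarantee is secrecy. It does not imply that accepted samples are correct, and in Section 4.1 we show that a stabiliser server can pass their test.

Correctness can be guaranteed by general verification protocols, at a price. Cut-and-choose alone leaves an inverse-polynomial error [11, 13]. The known information-theoretic routes to error $2^{-\lambda}$ with a single-qubit client are as follows.

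| Protocol | Task | Dependence of the number of qubits on $\lambda$ |
|---|---|---|
| Traps in a fault-tolerant pattern [7, 8] | sampling | each qubit encoded at a distance growing with $\lambda$ |
| Test and computation rounds [9, 10] | decision | $\Theta(\lambda)$ repetitions |
| Authenticated distillation [11] | sampling | each qubit encoded in $\Omega(\lambda)$ qubits |
| This work | sampling | additive |

The earlier protocols in the table also ask the client for non-stabiliser states. Fully classical clients can verify sampling with negligible error [11, 14], but under computational assumptions, which we do not make.

Keeping the client of [1], we obtain composable error $2^{-\lambda}$ at the following costs. A round is one classical reply from the server.

- A public $X$-program with $n_a$ terms takes $O(n_a+\lambda^3)$ qubits and two rounds.
- An $X$-program with $n_b$ hidden entries takes $O(n_a+n_b+\lambda^3)$ qubits and three rounds.
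- A Clifford+$T$ circuit on $w$ qubits, with $t$ $T$ gates in $d_T$ layers, takes $O(w+t+d_T\lambda+\lambda^3)$ qubits and $d_T+2$ rounds, for $\lambda\ge\log(w+t)$.

In particular, an IQP computation of size $n$ is verified with error $2^{-n^{1/3}}$ using only a constant factor more qubits than the unverified protocol of [1].

Section 2 recalls $X$-programs and expresses them as measurement patterns. Section 3 presents the protocol and proves its security. Section 4 turns it into a hypothesis test, and Section 5 discusses its limitations.

## 2 Preliminaries

Let $\omega=e^{i\pi/4}$, $T=\mathrm{diag}(1,\omega)$ and $S=T^2$. We write $|y|$ for Hamming weight, and $|C\rangle$ for the uniform superposition over a binary subspace $C$. Measuring *at angle* $\phi\in\mathbb Z_8$ means measuring $X(\phi)=T^{-\phi}XT^{\phi}$, with the outcome recorded as a bit. This observable is $\pm X$ or $\pm Y$ when $\phi$ is even, and

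$$
X^xZ^z\,X(\phi)\,Z^zX^x=X\big((-1)^x\phi+4z\big),\qquad TX(\phi)T^\dagger=X(\phi-1),\qquad X(1)+X(-1)=\sqrt2\,X. \tag{1}
$$

We call $x$ and $z$ the *bit part* and *phase part* of a Pauli operator $X^xZ^z$.

### 2.1 X-programs

**Definition 2.1** ([2]). An *$X$-program* is given by $\mathbf Q\in\mathbb F_2^{n_a\times n_p}$ and an angle $\theta$. It applies $\exp\big(i\theta\sum_h\prod_{j:\mathbf Q_{hj}=1}X_j\big)$ to $|0^{n_p}\rangle$ and measures in the computational basis.

As in the tests of [1, 2], we take $\theta=\pi/8$. Multiples of this angle are obtained by repeating rows. Expanding in the $X$ basis gives the output distribution

$$
\mathbb P_{\mathbf Q}(x)=\Big|2^{-n_p}\sum_{z}\omega^{-|\mathbf Qz|}(-1)^{x\cdot z}\Big|^2, \tag{2}
$$

which vanishes outside the image of $\mathbf Q^T$.

Following [1], partial knowledge of $\mathbf Q$ is described by a public *extended* matrix $\widetilde{\mathbf Q}$, in which $n_b$ hidden entries are replaced by $-1$.

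### 2.2 IQP in MBQC

We use the following form of Measurement Based Quantum Computing (MBQC).

**Definition 2.2.** A *pattern* has a public part and a private part.

- The public part is a subspace $C\subseteq\mathbb F_2^n$, a partition of the $n$ qubits into $d$ layers, and a *type* $\tau_h\in\{0,1\}$ for each qubit.
- The private part is an efficient rule that computes angles $\phi_h\equiv\tau_h\pmod 2$ from the outcomes of earlier layers, together with an efficient output function.

To run the pattern, prepare $|C\rangle$, measure it layer by layer at these angles, and apply the output function to the outcomes.

Adding 4 to an angle only flips the outcome, so we may assume $\phi_h=\tau_h+2b_h$ with $b_h\in\{0,1\}$.

**Lemma 2.1.** *The distribution $\mathbb P_{\mathbf Q}$ is sampled by a one-layer pattern on $n_a$ qubits. It is also sampled by a two-layer pattern on $4n_a+3n_b$ qubits whose public part depends only on $\widetilde{\mathbf Q}$.*

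*Proof.* We describe $|C\rangle$ as a uniform sum over some binary variables, with each qubit holding a linear form in them. Measuring a qubit that holds $\ell$ at angle $\phi$, with outcome $v$, multiplies each term by $\omega^{\phi\ell}(-1)^{v\ell}$.

For the first claim, let the qubits hold $\mathbf Qz$ and measure them all at angle $-1$. Outcome $v$ has probability proportional to $\mathbb P_{\mathbf Q}(\mathbf Q^Tv)$. The fibres of $\mathbf Q^T$ have equal size, so $\mathbf Q^Tv$ is distributed as $\mathbb P_{\mathbf Q}$.

For the second claim we use a *product gadget*, a variant of the break and bridge operations of [7]. Three type-0 qubits hold $\ell$, $\ell'$ and $\ell\oplus\ell'$, and are measured at angles $2c$, $2c$ and $-2c$ for a private bit $c$. Since $\ell+\ell'-(\ell\oplus\ell')=2\ell\ell'$, they contribute $(-1)^{c\ell\ell'}$ times a known linear sign.

Take variables $z\in\mathbb F_2^{n_p}$ and $y,\mu\in\mathbb F_2^{n_a}$. The first layer contains:

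- for each $h$, a gadget for $\mu_h\cdot\big(y_h+\sum_{j:\widetilde{\mathbf Q}_{hj}=1}z_j\big)$ with $c=1$;
- for each hidden entry, a gadget for $\mu_hz_j$ with $c=\mathbf Q_{hj}$.

The second layer has $n_a$ type-1 qubits holding $y$. After the first layer their state is proportional to

$$
\sum_{z,y,\mu}(-1)^{\mu\cdot(y+\mathbf Qz)+\alpha\cdot\mu+\beta\cdot y+\gamma\cdot z}|y\rangle\;\propto\;\sum_z(-1)^{\xi\cdot z}|\mathbf Qz+\alpha\rangle,\qquad \xi=\gamma+\mathbf Q^T\beta,
$$

where $\alpha,\beta,\gamma$ are known from the outcomes. This vector is nonzero, so $\xi$ lies in the image of $\mathbf Q^T$. Now measure at angles $\phi_h=-(-1)^{\alpha_h}$. Outcome $v$ has probability proportional to $\mathbb P_{\mathbf Q}(\xi+\mathbf Q^Tv)$, and we output $\xi+\mathbf Q^Tv$. ∎

Patterns also capture general circuits. A *private gate* is $S^b$ for a bit $b$ known only to the client.

**Lemma 2.2.** *Consider a circuit on $|0^w\rangle$, measured in the computational basis, made of public Clifford gates and $t$ further gates that are $T$ gates or private gates. If the $T$ gates form $d_T$ layers, the circuit is sampled by a pattern with $n\le4(w+t)+1$ and $d=d_T+1$.*

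*Proof.* Replace each of the $t$ gates by a CNOT from its wire to a fresh $|0\rangle$. Measuring the fresh qubit at angle $\phi$ applies $Z^vT^\phi$ to the wire. We track these Pauli byproducts classically. For $S^b$ we use $\phi=2b$. For $T$ we use $\phi=(-1)^x$, where $x$ is the bit part of the current byproduct. Output wires receive a Hadamard gate and are measured at angle 0.

All these measurements act on one public stabiliser state of $w+t$ qubits. Those at even angles are nonadaptive and go in layer 1. The $i$-th layer of $T$ gates goes in layer $i+1$.

Every stabiliser state on $w+t$ qubits is proportional to $\sum_{z\in\mathbb F_2^r}i^{\ell(z)}(-1)^{q(z)}|Gz+y_0\rangle$, with $r\le w+t$, $G$ injective, $\ell$ linear and $q$ quadratic [23]. Write $q=\sum_{i\le r}z_i\ell_i(z)$. Starting from qubits holding $Gz$, we obtain this state up to a known Pauli by adding to layer 1 a total of $r$ product gadgets and one qubit holding $\ell$. By (1), that Pauli only relabels outcomes at even angles, and it can be absorbed into the later odd angles. ∎

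## 3 Blind and Verifiable Delegated IQP Computation

We now delegate an arbitrary pattern. The server will hold an encoding of $|C\rangle$ arranged as an array. Each row is a block of a constant-rate code of length $\Theta(\lambda)$, and all gates act within columns. Three problems must be solved.

1. How to measure the encoded qubits at private angles, in a way that tolerates a few errors in each row.
2. How to check that the array holds the right state without paying a factor $\lambda$ per qubit.
3. How to force the server to carry out these operations on almost all columns, while keeping the angles secret.

Several ingredients are borrowed. Hidden trap positions come from [7, 15], and watching a random set of whole columns is the watchlist method of [16]. Testing encoded rows through random linear combinations appears in verifiable quantum secret sharing [17] and in classical constant-rate commitments and proofs [18, 19]. Random parity checks on stabiliser states go back to [20]. The hidden $S$ correction is related to [21], and the teleportation-based simulator follows [1, 22].

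The new step is to have the server commit to the whole state before it learns the checks. The checks can then be public, and they need only $O(\lambda^3)$ extra qubits however large and dense the state is.

### 3.1 Encoding

For problem 1 we use triorthogonal codes [24] with constant rate and linear distance. Such codes were recently constructed by San-José [25] and by Lin, Wu and Cheng [26], and we claim no novelty for their existence. Appendix A proves the precise form we need, including the decoder.

Given a subspace $K\subseteq\mathbb F_2^k$ and a linear surjection $\pi:K\to\mathbb F_2^\kappa$ with kernel $R$, define $\pi^*:R^\perp\to\mathbb F_2^\kappa$ by $s\cdot y=\pi^*(s)\cdot\pi(y)$ for all $y\in K$.

**Lemma 3.1.** *For each $\kappa=32^i$, $i\geq1$, one can construct in polynomial time such a pair $(K,\pi)$, with $\kappa\le k\le35000\kappa$, satisfying the following.*

1. *$|y|\equiv|\pi(y)|\pmod 8$ for all $y\in K$.*
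2. *Both $\pi$ and $\pi^*$ vanish on all vectors in their domains of weight at most $2\kappa$.*
3. *A polynomial-time map $\mathrm{Dec}:\mathbb F_2^k\to\mathbb F_2^\kappa$ satisfies $\mathrm{Dec}(s+e)=\pi^*(s)$ whenever $s\in R^\perp$ and $|e|\le\kappa$.*

The encoding is $\mathrm{Enc}|u\rangle\propto\sum_{\pi(y)=u}|y\rangle$. Write $|\hat v\rangle$ for the $X$-basis state labelled $v$. Then $\mathrm{Enc}|\hat v\rangle$ is supported, in the $X$ basis, on $\{s\in R^\perp:\pi^*(s)=v\}$.

Given $b\in\mathbb F_2^\kappa$, choose $g\in K$ with $\pi(g)=b$. Property 1 and the identity $2|g\wedge y|=|g|+|y|-|g\oplus y|$ give

$$
\Big(\bigotimes_{j=1}^{k} T^{\tau+2g_j}\Big)\mathrm{Enc}=\mathrm{Enc}\Big(\bigotimes_{i=1}^{\kappa} T^{\tau+2b_i}\Big). \tag{3}
$$

Thus logical angles $\tau+2b_i$ are realised by physical angles $\tau+2g_j$.

Pack the qubits of the pattern into rows of $\kappa$ slots, so that each row has a single layer and a single type. In every row reserve the first slot for a qubit in state $|0\rangle$ and the second for a qubit in state $|+\rangle$. Fill unused slots with $|0\rangle$. The outcomes of all these extra qubits are ignored. This takes $m\le n/(\kappa-2)+2d$ rows.

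From now on $C\subseteq\mathbb F_2^{m\times\kappa}$ denotes the padded subspace. Every matrix supported on the first slots lies in $C^\perp$, and every matrix supported on the second slots lies in $C$.

Let $\mathcal A$ be a space of matrices with $\kappa$ columns. We use the following spaces of matrices with $k$ columns.

- $[\mathcal A]$ consists of the matrices with rows in $K$ whose row-wise image under $\pi$ lies in $\mathcal A$.
- $[\mathcal A]^*$ is defined in the same way from $R^\perp$ and $\pi^*$.
- For a set $J$ of columns, $[\mathcal A]_J$ and $[\mathcal A]^*_J$ are obtained by adding all matrices supported on $J$.

The encoding of $|\mathcal A\rangle$ is $|[\mathcal A]\rangle$, and $[\mathcal A]^\perp=[\mathcal A^\perp]^*$.

Put $a=\kappa/5$. Let $\mathcal G$ be the span of the states $\sigma|[C]\rangle$, where $\sigma$ ranges over Paulis of weight at most $4a$ in each row.

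**Lemma 3.2.** *Let an array be in a state supported on $\mathcal G$, possibly entangled with an environment, and let $\Theta$ be a set of at most $a$ columns. Measure the rows layer by layer at the physical angles given by (3), put 0 in the columns $\Theta$, and apply $\mathrm{Dec}$ to each row. The decoded outcomes have exactly the distribution of the pattern's outcomes and are independent of the environment.*

*Proof.* Consider one row, and write (3) as $\Delta\,\mathrm{Enc}=\mathrm{Enc}\,\bar\Delta$. Let $\Lambda_v$ be the projector onto decoded outcome $v$, and let $\bar\Lambda_v=\bar\Delta^\dagger|\hat v\rangle\langle\hat v|\bar\Delta$.

If $\sigma$ acts on at most $4a$ qubits, then so does $\Delta\sigma\Delta^\dagger$. Hence $\Delta\sigma\,\mathrm{Enc}\,\bar\Delta^\dagger|\hat v\rangle$ is supported, in the $X$ basis, within distance $4a$ of $\{s:\pi^*(s)=v\}$. Overwriting $\Theta$ raises the distance to at most $5a=\kappa$, so the decoder returns $v$. This holds for every $v$, and therefore

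$$\Lambda_v\,\sigma\,\mathrm{Enc}=\sigma\,\mathrm{Enc}\,\bar\Lambda_v .$$

Purify the state as $\sum_\sigma\sigma\,\mathrm{Enc}|C\rangle\otimes|\chi_\sigma\rangle$, and apply this identity row by row. The branch with overall outcome $v$ is $\sum_\sigma\sigma\,\mathrm{Enc}\,\bar\Lambda_v|C\rangle\otimes|\chi_\sigma\rangle$, where $\bar\Lambda_v$ is now the pattern's projector for $v$.

Each $\sigma'^\dagger\sigma$ has weight at most $8a\le2\kappa$ per row. By property 2, $\mathrm{Enc}^\dagger\sigma'^\dagger\sigma\,\mathrm{Enc}$ is a scalar $c_{\sigma'\sigma}$. Tracing out the array leaves

$$\langle C|\bar\Lambda_v|C\rangle\sum_{\sigma,\sigma'}c_{\sigma'\sigma}|\chi_\sigma\rangle\langle\chi_{\sigma'}|,$$

and the second factor does not depend on $v$. ∎

### 3.2 Commit and Challenge

We turn to problem 2. Let $\mathcal T$ be the space of trace-zero matrices in $\mathbb F_2^{\kappa\times\kappa}$, let $\mathcal I=\mathcal T^\perp=\{0,I\}$, and put $L=2k$.

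**Definition 3.1.** The *array state* $|V\rangle$ is the tensor product of

- a *data block* $\mathsf D$ in state $|[C]\rangle$;
- *check blocks* $\mathsf P_1,\dots,\mathsf P_L$, each in state $|[\mathcal T]\rangle$;
- *check blocks* $\mathsf N_1,\dots,\mathsf N_L$ and $\mathsf N'_1,\dots,\mathsf N'_L$, each in state $|[\mathcal I]\rangle$.

It has $m+3L\kappa$ rows and $k$ columns. The rows of the check blocks have type 0 and belong to layer 1.

**Definition 3.2.** A *challenge* consists of independent uniform choices $H_1,\dots,H_L\in C^\perp$, $G_1,\dots,G_L\in C$ and $\Gamma\in\mathbb F_2^{L\times L}$. Its circuit $U$ acts on computational basis states by the following updates, in this order:

$$
\mathsf N'_l\leftarrow\mathsf N'_l+\sum_i\Gamma_{li}\mathsf N_i,\qquad
\mathsf P_i\leftarrow\mathsf P_i+H_i^T\mathsf D,\qquad
\mathsf D\leftarrow\mathsf D+\sum_iG_i\mathsf N_i. \tag{4}
$$

These are row operations, so $U$ is the same CNOT circuit applied to every column. Moreover $U|V\rangle=|V\rangle$. Indeed, $\mathrm{tr}(H_i^Tu)=0$ for $u\in C$, and $G_i\mathcal I\subseteq C$.

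After $U$, we measure $\mathsf P_i$ and $\mathsf N'_i$ in the $Z$ basis and $\mathsf N_i$ in the $X$ basis. The outcomes should lie in $[\mathcal T]$, $[\mathcal I]$ and $[\mathcal T]^*$ respectively. The blocks $\mathsf P_i$ detect bit errors on the data, and the blocks $\mathsf N_i$ detect phase errors. The blocks $\mathsf N'_i$ detect bit errors that the $\mathsf N_i$ would spread to the data.

Let $F$ be a Pauli on the array, and let $x,z$ be the bit and phase parts of $UFU^\dagger$. Say that $F$ *deceives* the challenge if there is a set $J$ of at most $\kappa$ columns such that

$$
x_{\mathsf P_i}\in[\mathcal T]_J,\qquad x_{\mathsf N'_i}\in[\mathcal I]_J,\qquad z_{\mathsf N_i}\in[\mathcal T]^*_J\qquad\text{for all }i, \tag{5}
$$

and yet $x_{\mathsf D}\notin[C]_J$ or $z_{\mathsf D}\notin[C^\perp]^*_J$.

**Lemma 3.3.** *A fixed Pauli $F$ deceives a random challenge with probability at most $3\cdot2^{-k}$.*

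*Proof.* Fix $J$. We first show that if $e\notin[C]_J$, then the linear map $H\mapsto H^Te \bmod[\mathcal T]_J$ is nonzero on $C^\perp$.

Suppose that some row of $e$ differs from every word of $K$ outside $J$. Let $H$ have a single 1, in the first slot of that row. Then $H\in C^\perp$, and $H^Te$ contains the offending row, so $H^Te\notin[\mathcal T]_J$.

Otherwise $e$ agrees outside $J$ with a matrix $e_0$ whose rows are in $K$, and $\pi(e_0)\notin C$. Choose $H\in C^\perp$ with $\mathrm{tr}(H^T\pi(e_0))=1$. By property 2, two words of $K$ that agree outside $J$ have the same image under $\pi$. Hence again $H^Te\notin[\mathcal T]_J$.

The same argument, using $R^\perp$, $\pi^*$ and the second slots, shows that if $e\notin[C^\perp]^*_J$, then $G\mapsto G^Te\bmod[\mathcal T]^*_J$ is nonzero on $C$.

Let $x^0,z^0$ be the parts of $F$. Bit parts transform by (4) and phase parts by its inverse transpose, so

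$$
x_{\mathsf N'_l}=x^0_{\mathsf N'_l}+\sum_i\Gamma_{li}x^0_{\mathsf N_i},\qquad
x_{\mathsf P_i}=x^0_{\mathsf P_i}+H_i^Tx^0_{\mathsf D},\qquad
x_{\mathsf D}=x^0_{\mathsf D}+\sum_iG_ix^0_{\mathsf N_i},
$$

$$
z_{\mathsf D}=z^0_{\mathsf D}+\sum_iH_iz^0_{\mathsf P_i},\qquad
z_{\mathsf N_i}=z^0_{\mathsf N_i}+\sum_l\Gamma_{li}z^0_{\mathsf N'_l}+G_i^Tz_{\mathsf D}.
$$

A nonzero linear map takes any given value on a uniform input with probability at most $1/2$. This gives three bounds.

- If some $x^0_{\mathsf N_i}\notin[\mathcal I]_J$, the conditions on the $\mathsf N'_l$ in (5) all hold with probability at most $2^{-L}$ over $\Gamma$.
- If $x^0_{\mathsf D}\notin[C]_J$, the conditions on the $\mathsf P_i$ all hold with probability at most $2^{-L}$ over the $H_i$.
- Fix $\Gamma$ and the $H_i$, which determines $z_{\mathsf D}$. If $z_{\mathsf D}\notin[C^\perp]^*_J$, the conditions on the $\mathsf N_i$ all hold with probability at most $2^{-L}$ over the $G_i$.

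Outside these three cases, $x_{\mathsf D}\in[C]_J$ and $z_{\mathsf D}\in[C^\perp]^*_J$. A union bound over at most $2^k$ sets $J$ gives $3\cdot2^{k-L}$. ∎

### 3.3 Blindness and Verifiability

For problem 3, the client secretly labels each column as *live*, as a *$Z$-trap* or as an *$X$-trap*. It then sends three qubits $A,B,M$ for each position of the array.

**Commitment.** The pair $(A,B)$ is put in a uniformly random state from one of three bases: the Bell basis in a live column, the $Z\otimes Z$ basis in a $Z$-trap, and the $X\otimes X$ basis in an $X$-trap. A CNOT maps each of these states to a product of Pauli eigenstates. The client sends that product, and the server undoes the CNOT.

The server then measures each qubit of $|V\rangle$ together with the matching $A$ in the Bell basis, and reports the result. In a live column this teleports the qubit to $B$. In a trap column $B$ holds $|0\rangle$ or $|+\rangle$ instead. In all cases this is true up to a Pauli known to the client.

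We propagate these Paulis through $U$ and call the result the *frame*. Note that $U$ fixes columns that are all $|0\rangle$ or all $|+\rangle$.

**Remote measurement.** The qubit $M$ lets the client measure a Pauli $O$ on $B$. Only whether $O=\pm Z$ must be known in advance.

The client prepares $M$ in a random eigenstate of $O_0$. Here $O_0=Z$ if $O=\pm Z$, and otherwise $O_0$ is chosen uniformly from $\{X,Y\}$. Later it sends a bit $\delta$. In the first case $\delta$ is uniform, and in the second it is chosen so that $S^\delta OS^{-\delta}=\pm O_0$.

The server applies $S^\delta$ to $B$, measures $(B,M)$ in the Bell basis and reports the result. This reveals the value of $O_0\otimes O_0$, from which the client deduces the value of $O$.

Beforehand, the server will have applied $T^\tau$ to each $B$ in a row of type $\tau$. When we say that the client *reads* an observable $O$ at a position with frame $\sigma$, we mean that it remotely measures $T^\tau\sigma O\sigma^\dagger T^{-\tau}$. It reads the following observables, with $g$ as in (3) and with independent uniform signs in the last entry.

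| Column | Rows of $\mathsf P_i,\mathsf N'_i$ | Rows of $\mathsf N_i$ | Data rows, type 0 | Data rows, type 1 |
|---|---|---|---|---|
| live, index $j$ | $Z$ | $X$ | $X(2g_j)$ | $X(1+2g_j)$ |
| $Z$-trap | $Z$ | $Z$ | $Z$ | $Z$ |
| $X$-trap | $X$ | $X$ | $X$ | $X(\pm1)$ |

By (1), every resulting remote measurement is of a Pauli. Put $p=a/(4k)$ and $\eta=\sin^2(\pi/8)$.

---

**Algorithm 1. Blind and verifiable delegation of a pattern**

**Public:** the public part of the pattern, and $\kappa$.

**Client input:** the private part of the pattern.

**Client output:** the output of the pattern, or $\bot$.

1. The client makes each column independently a $Z$-trap with probability $p$, an $X$-trap with probability $p$, and live otherwise. Let $\Theta$ be the set of trap columns. It sends all the qubits $A,B,M$.
2. The server prepares $|V\rangle$ and commits to it, reporting its Bell outcomes.
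3. The client sends a random challenge. The server applies $U$ to the qubits $B$, followed by $T$ on every $B$ in a type-1 row.
4. For each layer in turn, the client reads all rows of that layer in one exchange. The bits $\delta$ of layer 1 are sent together with the challenge. The client obtains the pattern's outcomes by putting 0 in the columns $\Theta$ of each data row and applying $\mathrm{Dec}$. It continues to the last layer whatever it observes.
5. The client accepts and returns the pattern's output if all of the following hold. Otherwise it returns $\bot$.
   - **(A1)** $|\Theta|\le a$.
   - **(A2)** Every reading of $Z$ or $X$ in a trap column gave 0.
   - **(A3)** In each type-1 row, the outcomes $o_j$ in the $X$-traps satisfy $\sum_j(o_j-\eta)\le pa/3$.
   - **(A4)** The outcomes on each $\mathsf P_i$, $\mathsf N'_i$ and $\mathsf N_i$ lie in $[\mathcal T]_\Theta$, $[\mathcal I]_\Theta$ and $[\mathcal T]^*_\Theta$ respectively.

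---

We state security in the Abstract Cryptography framework [22, 27]. The *ideal resource* takes the private part of the pattern from the client and a single bit from the server. Depending on that bit, it gives the client either the output of a fresh run of the pattern or $\bot$. It gives the server nothing, and an honest server always allows the output.

A protocol constructs this resource with error $\varepsilon$ if two conditions hold. With an honest server, it is $\varepsilon$-close to the resource. In addition, some simulator attached to the server's side of the resource is indistinguishable from the real client up to advantage $\varepsilon$. The distinguisher is unbounded, chooses the client's input, plays the server and sees the client's output.

**Theorem 3.1.** *Let a pattern have $n$ qubits and $d$ layers, and let $\lambda\ge\log n$. For a suitable $\kappa=\Theta(\lambda)$, Algorithm 1 constructs the ideal resource with error $2^{-\lambda}$. The client sends $O(n+d\lambda+\lambda^3)$ Pauli eigenstates in a single message, and there are $d+1$ rounds. Both parties run in polynomial time.*

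*Proof.* The client sends $3k(m+6k\kappa)=O(n+d\kappa+\kappa^3)$ qubits. Put

$$\varepsilon_0=\exp\!\big(-2(pa/3)^2/k\big)=\exp\!\big(-a^4/(72k^3)\big)=2^{-\Omega(\kappa)}.$$

Each of $e^{-pa}$, $e^{-a^2/(2k)}$ and $2^{-k}$ is at most $\varepsilon_0$. We prove correctness with error $(m+1)\varepsilon_0$ and security with error $4\sqrt{\varepsilon_0}$, which suffices.

**Step 1: an equivalent client.** Absorb the public CNOT on $(A,B)$ into the server. Let the client send halves of EPR pairs and keep the other halves $A',B',M'$. Measuring $(A',B')$ in the column's basis, and measuring $O_0$ on $M'$, prepares the same random states as before.

The measurement of $M'$ can wait until the server has replied to $\delta$. When $O_0\in\{X,Y\}$, the choice of $O_0$ is then first used to compute $\delta$, which it makes uniform. We may therefore draw $\delta$ uniformly and let it determine $O_0$.

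After this change, the client's classical messages are just the challenge and uniform bits. They do not depend on the private input, the column labels or any measurement. All these choices and measurements can thus be postponed until the interaction has ended.

By the teleportation identity, the client's processing is then equivalent to the following.

- (i) Apply the Paulis reported in step 2 to $A'$. Apply those reported in step 4 to $M'$, followed by $S^{-\delta}$ and $T^{-\tau}$.
- (ii) Choose the column labels. Measure $(A',B')$ in the Bell basis in live columns, and $B'$ in the $Z$ or $X$ basis in trap columns. Remove the resulting frame from $M'$.
- (iii) Measure the observables of the table on $M'$.

Acceptance does not involve the data rows of the live columns, nor the private input. The *simulator* plays this client, performs only the measurements needed for (A1)–(A4), and passes the verdict to the ideal resource. The real and ideal systems agree on the verdict and on the whole rejecting branch.

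**Step 2: a basis of errors.** With an honest server, the state of $(A',B',M')$ after (i) is the stabiliser state

$$|\Omega\rangle=|V\rangle_{A'}\otimes(I\otimes U)|\Phi\rangle_{B'M'},$$

where $|\Phi\rangle$ is a product of EPR pairs. The states $|F,E\rangle=F_{A'}E_{M'}|\Omega\rangle$ form an orthonormal eigenbasis of its stabiliser group. Here $E$ ranges over Paulis up to phase, and $F$ over representatives of the Paulis modulo the stabiliser of $|V\rangle$.

For an arbitrary server, measuring in this basis defines a joint distribution of $F$, the challenge and $E$. The value of $F$ depends only on $A'$ and on corrections reported before the challenge was sent. Hence *$F$ is independent of the challenge*. The column labels are independent of all three.

Define an array $W$ after (ii) as follows. In live columns it is $M'$. In trap columns it is the otherwise unused register $A'$, with $U$ applied. Let $\Pi$ project the data block of $W$ onto $\mathcal G$. We claim that

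$$
\Pr[\text{the client accepts and a measurement of }\Pi\text{ fails}]\le4\varepsilon_0. \tag{6}
$$

Fix the challenge and the labels. We first check that the operator describing this event is a linear combination of stabilisers of $|\Omega\rangle$, and so is diagonal in the basis $|F,E\rangle$.

In a trap column, reading $Z$ or $X$ at a position measures a stabiliser $\Sigma$ of that column's copy of $(I\otimes U)|\Phi\rangle$. On $|F,E\rangle$ the outcome is the bit part or the phase part of $E$ at that position, respectively. By (1), reading $X(\pm1)$ with a random sign has effects $(1\pm\Sigma/\sqrt2)/2$, with $\Sigma$ as for $X$. Its outcome is the phase part of $E$, flipped independently with probability $\eta$.

Next, let $\sigma$ be a Hermitian Pauli on one column. Measuring $U\sigma U^\dagger$ on that column of $W$ amounts to measuring

- $\sigma_{A'}\otimes\sigma^T_{B'}\otimes(U\sigma U^\dagger)_{M'}$ if the column is live;
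- $\sigma_{A'}$ if it is a trap.

Since $U|V\rangle=|V\rangle$, every stabiliser of $|V\rangle$ on $W$ pulls back to a stabiliser of $|\Omega\rangle$. Its value on $|F,E\rangle$ equals its value on

$$
E_{\rm live}\,(UFU^\dagger)\,|V\rangle, \tag{7}
$$

where $E_{\rm live}$ is the restriction of $E$ to the live columns. Both $\Pi$ and the projector for (A4) are linear combinations of stabilisers of $|V\rangle$. Their pull-backs act on registers disjoint from those used by the trap readings.

The operator is therefore diagonal. We may compute (6) by treating $F$ and $E$ as classical, with $W$ in state (7).

**Step 3: the traps confine $E$.** Define the following sets of columns:

- $J_X$, where $E$ has a nonzero bit part in some row;
- $J_Z$, where $E$ has a nonzero phase part in some type-0 row;
- $J_\rho$ for each type-1 row $\rho$, where $E$ has a nonzero phase part in row $\rho$.

If $|J_X|>a$ or $|J_Z|>a$, then (A2) holds with probability at most $(1-p)^a\le\varepsilon_0$.

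The sum in (A3) for row $\rho$ consists of $k$ independent terms in $[-\eta,1-\eta]$, counting 0 for each column that is not an $X$-trap. Its mean is $p(1-2\eta)|J_\rho|=p|J_\rho|/\sqrt2$. If $|J_\rho|>a$, this mean exceeds $2pa/3$, and by Hoeffding's inequality (A3) holds with probability at most $\varepsilon_0$.

So any $E$ for which one of these sets has size above $a$ is accepted with probability at most $\varepsilon_0$.

**Step 4: the challenge confines $F$.** Suppose that all these sets have size at most $a$ and that the client accepts. Then $J=\Theta\cup J_X\cup J_Z$ has size at most $3a\le\kappa$. On the check blocks $E$ is supported in $J$, so (A4) implies (5).

Unless $F$ deceives the challenge, it follows that $x_{\mathsf D}\in[C]_J$ and $z_{\mathsf D}\in[C^\perp]^*_J$. Then $UFU^\dagger$ acts on $|[C]\rangle$ as a Pauli supported on $J$. Including $E_{\rm live}$, the error in (7) has weight at most $4a$ in every data row, so $\Pi$ succeeds.

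Since $F$ is independent of the challenge, Lemma 3.3 bounds the probability of deception by $3\cdot2^{-k}$. Together with Step 3, this proves (6).

**Step 5: conclusion.** Let $\varrho$ be the subnormalised accepted state of the data block of $W$, the set $\Theta$ and the distinguisher. The gentle measurement lemma [28] and (6) give

$$\|\varrho-\Pi\varrho\Pi\|_1\le2\sqrt{\mathrm{tr}\,(1-\Pi)\varrho}\le4\sqrt{\varepsilon_0}.$$

The real system obtains its output by measuring and decoding the data block. The ideal system discards that block and runs the pattern afresh. By Lemma 3.2 and (A1), these two maps agree on $\Pi\varrho\Pi$. The final states therefore differ by at most $8\sqrt{\varepsilon_0}$ in trace norm, and the distinguishing advantage is at most $4\sqrt{\varepsilon_0}$.

For an honest server, $F=E=I$, so (A2) and (A4) always hold. We have $\mathbb E|\Theta|=a/2$, and each sum in (A3) has mean 0. By Hoeffding's inequality, the client rejects with probability at most $(m+1)\varepsilon_0$. When it accepts, Lemma 3.2 shows that the output is exactly distributed. ∎

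**Corollary 3.1.** *The three costs listed in Section 1 are achieved. In the second case nothing beyond $\widetilde{\mathbf Q}$ is revealed. In the third, $t$ may also count private gates, whose bits stay hidden.*

*Proof.* Combine Theorem 3.1 with Lemmas 2.1 and 2.2. For $X$-programs $d\le2$, so replacing $\lambda$ by $\max(\lambda,\log n)$ does not change the bound $O(n+\lambda^3)$. ∎

## 4 The Hypothesis Test

### 4.1 Previous work

Shepherd and Bremner [2] plant a secret vector $\mathbf s$ in an $X$-program, so that honest samples are orthogonal to $\mathbf s$ with probability $\cos^2(\pi/8)$. A classical client checks this bias. Kahanamoku-Meyer [4] showed how to recover $\mathbf s$ efficiently. A later family of tests [5] has also been attacked for a range of parameters [6].

Kapourniotis and Datta [12] instead let the client send qubits, and hide a nonadaptive sampler among trap copies. They bound the variation distance, using non-stabiliser client states and assuming independent, identically distributed repetitions.

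The test of [1] takes a public matrix $\mathbf Q_s$ whose last column is all ones. It blindly runs $\mathbf Q=\mathbf Q_s\mathbf A$ for a secret invertible $\mathbf A$, and checks the bias in the direction $\mathbf s=\mathbf A^{-1}(0,\dots,0,1)^T$. This hides $\mathbf s$ unconditionally. However, a server does not need $\mathbf s$ in order to pass.

**Lemma 4.1.** *A server using only stabiliser operations can produce bias exactly $\cos^2(\pi/8)$ in the test of [1].*

*Proof.* In Algorithm 1 of [1], the angle $\theta$ enters only through the server's measurement of the ancillary qubits. Let the server use $\theta=0$. All its operations are then stabiliser operations, and the client's output would be $0$.

Now let it add a vector $e$ to the reported ancillary outcomes. By the client's decoding rule, the output becomes $\mathbf Q^Te$. Since $\mathbf Q\mathbf s$ is the all-ones vector, $(\mathbf Q^Te)\cdot\mathbf s=|e|\bmod2$. The server chooses $e$ to have even weight with probability $\cos^2(\pi/8)$. ∎

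This is consistent with the theorems of [1], which concern secrecy. It shows why we require the accepted samples themselves to be correct.

### 4.2 Our Protocol

---

**Algorithm 2. Hypothesis test**

**Input:** a public $\mathbf Q\in\mathbb F_2^{n_a\times n_p}$, a number of samples $\nu$, and $\lambda$.

**Client output:** samples $x_1,\dots,x_\nu$, or $\bot$.

1. Form the block-diagonal $X$-program with $\nu$ copies of $\mathbf Q$.
2. Run Algorithm 1 on its one-layer pattern from Lemma 2.1.
3. The server passes if the client accepts.

---

**Theorem 4.1.** *Algorithm 2 uses $O(\nu n_a+\lambda^3)$ Pauli eigenstates and two rounds, and an honest server passes with probability at least $1-2^{-\lambda}$. If any server passes with probability $\alpha>0$, then conditioned on passing, the joint distribution of the samples is within total variation distance $2^{-\lambda}/\alpha$ of $\mathbb P_{\mathbf Q}^{\otimes\nu}$.*

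*Proof.* The cost and the honest case follow from Corollary 3.1. In the proof of Theorem 3.1, the real and ideal systems have the same acceptance probability and the same rejecting branch. Their accepting branches are within trace distance $2^{-\lambda}$, and the ideal one carries exact samples. Divide by $\alpha$. ∎

The client is itself a stabiliser device. Suppose that a polynomial-time stabiliser server passed with inverse-polynomial probability, with $\lambda$ growing linearly in $n_p$. Simulating both parties until acceptance would then give an efficient classical sampler for $\mathbb P_{\mathbf Q}$ with exponentially small error. For the Ising family of [3], this would collapse the polynomial hierarchy under the average-case conjecture made there.

The test of [1] is recovered as a special case. Run Algorithm 2 on the public matrix $\mathbf Q_s$, and replace each sample $x$ by $\mathbf A^Tx$. By (2), this gives samples from $\mathbb P_{\mathbf Q_s\mathbf A}$. The matrix $\mathbf A$ never enters the interaction, so $\mathbf s$ is perfectly hidden. The number of rounds is still two, and the whole distribution is now certified along with its bias.

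## 5 Discussion, Conclusion and Future Work

A client limited to Pauli eigenstates can verify IQP sampling with negligible composable error and constant overhead in qubits. The same holds for Clifford+$T$ circuits with $w+t\ge d_T\lambda+\lambda^3$. The saving comes from the order of the messages. Once the server is committed, the stabiliser checks need not be hidden, and their dense circuit costs the client no qubits beyond the check blocks.

The result is asymptotic. Our constants are very large, particularly in the additive term, and we have not optimised them. The challenge takes $O(\lambda(n+d\lambda))$ classical bits, so the constant overhead applies to qubits and not to classical communication or Clifford gates.

We also ask more of the server than [1] does. It must store the array and apply a challenge-dependent CNOT circuit, although it needs only one layer of $T$ gates. Hiding entries of $\mathbf Q$ takes three rounds, where the unverified protocol of [1] takes two. Finally, our protocol does not tolerate a constant rate of noise.

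It would be interesting to obtain noise tolerance at constant overhead, and to reduce the $\lambda^3$ term. We also leave open whether negligible error is possible in a single round, with a server that is itself an IQP machine.

## Appendix A: Proof of Lemma 3.1

We use the following published facts. Over $\mathbb F_q$ with $q=32^2$, the $i$-th function field of the Garcia–Stichtenoth tower [29] has genus $\mathfrak g\le\kappa=32^i$. It has a rational place $P_\infty$ and at least $31\kappa$ other rational places. Evaluations at those places of bases of the Riemann–Roch spaces $\mathcal L(jP_\infty)$ can be computed in polynomial time [30].

The dual of the evaluation code of $\mathcal L(G)$ has distance at least $d^*=\deg G-2\mathfrak g+2$. The Skorobogatov–Vlăduţ algorithm corrects $\lfloor(d^*-1-\mathfrak g)/2\rfloor$ errors in it in polynomial time [31].

Choose distinct places $R_1,\dots,R_\kappa$ and $P_1,\dots,P_{25\kappa}$ from those above. Let

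$$\mathcal K=\{f\in\mathcal L(6\kappa P_\infty):f(R_j)\in\mathbb F_2\text{ for all }j\},\qquad u(f)=(f(R_j))_j.$$

Since $5\kappa\ge2\mathfrak g-1$, Riemann–Roch shows that $u$ maps $\mathcal K$ onto $\mathbb F_2^\kappa$.

**A local formula for $|u(f)|$.** Let $\mathbb W$ be the ring of Witt vectors of length 3 over $\mathbb F_q$. It has characteristic 8, and $\mathbb W/2\mathbb W=\mathbb F_q$. Write $\langle x\rangle=(x,0,0)$ for the multiplicative lift of $x$.

Witt addition is weighted homogeneous, with weights $1,2,4$ on the three components. Hence an integer combination $\sum_{f\in\mathcal K}c_f\langle f\rangle$, computed over the function field, has components in $\mathcal L(6\kappa P_\infty)$, $\mathcal L(12\kappa P_\infty)$ and $\mathcal L(24\kappa P_\infty)$.

If such a combination vanishes at all $25\kappa$ places $P_i$, it is therefore zero. Evaluating it at the $R_j$ and summing gives $\sum_fc_f|u(f)|\equiv0\pmod 8$.

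It follows that $(\langle f(P_i)\rangle)_i\mapsto|u(f)|$ extends to a homomorphism from a subgroup of $\mathbb W^{25\kappa}$ to $\mathbb Z_8$. Since $\mathbb Z_8$ is injective as a module over itself, this extends to all of $\mathbb W^{25\kappa}$. We obtain additive maps $\psi_i:\mathbb W\to\mathbb Z_8$ with

$$
\sum_i\psi_i(\langle f(P_i)\rangle)\equiv|u(f)|\pmod 8\qquad\text{for all }f\in\mathcal K. \tag{8}
$$

**Reduction to bits.** Fix a basis $\beta_1,\dots,\beta_{10}$ of $\mathbb F_q$ over $\mathbb F_2$. Write $x^{1/4}=\sum_ex_e\beta_e$, so that the bits $x_e$ are linear coordinates of $x$.

Any lift of $x^{1/4}$ to $\mathbb W$ has fourth power $\langle x\rangle$. In particular $\langle x\rangle=\big(\sum_ex_e\langle\beta_e\rangle\big)^4$. Expand this using $x_e^2=x_e$. Products of two, three and four distinct bits have coefficients divisible by 2, 4 and 8 respectively.

So $\psi_i(\langle x\rangle)$ is an integer combination of terms $x_e$, $2x_ex_{e'}$ and $4x_ex_{e'}x_{e''}$. By inclusion–exclusion, each term is an integer combination of parities of at most three bits. There are 175 such parities $\ell$, and we can write

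$$\psi_i(\langle x\rangle)\equiv\sum_\ell w_{i\ell}\,\ell(x)\pmod 8,\qquad w_{i\ell}\in\{1,\dots,8\}.$$

Weights satisfying (8) can be found in polynomial time by solving a linear system over $\mathbb Z_8$. Indeed, both sides are multilinear polynomials of degree at most 3 in the binary coordinates of $f$, so it suffices to impose (8) on sums of at most three basis elements of $\mathcal K$.

Let $\iota_i(x)$ list each $\ell(x)$ exactly $w_{i\ell}$ times. This map is linear and injective. Define

$$K=\{(\iota_i(f(P_i)))_i:f\in\mathcal K\},$$

and let $\pi$ send the word of $f$ to $u(f)$. A nonzero $f$ is nonzero at $19\kappa$ or more of the $P_i$. Thus $\pi$ is well defined, and its part of property 2 holds. The length satisfies $\kappa\le k\le25\cdot175\cdot8\,\kappa=35000\kappa$, and (8) gives property 1.

**Dual distance and decoding.** The kernel $R$ corresponds to $\mathcal L(G)$, where $G=6\kappa P_\infty-\sum_jR_j$. For $s=(s_i)_i\in\mathbb F_2^k$, define $\tilde s_i\in\mathbb F_q$ by $s_i\cdot\iota_i(x)=\mathrm{Tr}(\tilde s_ix)$. The map $s\mapsto\tilde s$ is linear and does not increase weight.

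Since $\mathcal L(G)$ is an $\mathbb F_q$-space, $s\in R^\perp$ exactly when $\tilde s$ lies in the dual of its evaluation code. In that case $\pi^*(s)$ is a linear function of $\tilde s$.

Here $d^*\ge3\kappa+2$, which gives the rest of property 2. The decoding radius is at least $\kappa$, which gives property 3. ∎
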